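\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\FC}{\mathcal F}
\newcommand{\HC}{\mathcal H}
\newcommand{\LC}{\mathcal L}
\newcommand{\AC}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Cp}{cap}

\begin{document}
\title{Geophysical intensity problems: the free boundary case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The basic problem of physical geodesy is to find the figure of a planet from
gravity, known on the surface as a function of the direction of the plumb line.
This is Stokes' problem if the surface is a level surface of the potential, and
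Molodensky's problem in general. The known existence theorems for these
nonlinear free boundary problems require data close to those of a given body.

Here Stokes' problem for a nonrotating body is solved in the large. For
\emph{every} positive continuous function $I$ on $S^2$ there are a convex body
and a vector $a\in\R^3$ such that the equilibrium potential of the body
satisfies $|\na u|=I(\nu)e^{a\cdot\nu}$ on the surface, $\nu$ being the outer
normal. The three parameters $a$ cannot be dispensed with, but for even $I$ one
can take $a=0$. Molodensky's problem is solvable in the same sense for
arbitrary smooth $I$, if the rotation is slow and the relative variation of the
potential is small. Smooth axisymmetric data determine a smooth, positively
curved level surface up to translation. General data do not: there are two
different such surfaces, both symmetric about the origin, with the same
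intensity function.

Existence rests on a priori estimates and a degree argument. The counterexample
comes from an explicit family of thin polytopes with ten facets.

\medskip\noindent MSC-Classification (2020): 35R35, 86A30, 31B20, 52A15.
\end{abstract}

\section{Introduction}

Outside a planet the gravitational field is the gradient of a harmonic function,
and its intensity can be measured very accurately. This leads to two nonlinear
boundary value problems. If the surface is known and the intensity is given as a
function of position, one has the intensity problem of Backus \cite{B68}, whose
axisymmetric case has been analysed by Kaiser \cite{K25}. Kaiser sets this
``fixed'' problem apart from the more ambitious one in which the surface is
itself unknown. The latter is our subject.

Observers who do not know the figure of the earth label their stations by
astronomical latitude and longitude, that is, by the direction $\nu\in S^2$ of
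the plumb line. Suppose first that the body $K$ does not rotate and that its
surface is a level surface of the potential $u$, so that $\nu$ is the outer
normal. Given a positive function $I$ on $S^2$, \textbf{Stokes' problem} asks for
$K$ and $u$ with
\begin{equation}\label{1.1}
\left.\begin{array}{cl}
\Delta u=0&\mbox{in }E:=\R^3\setminus K,\\[.5ex]
u(x)\to0&\mbox{for }|x|\to\infty,\\[.5ex]
u=1,\quad|\na u|=I(\nu)&\mbox{on }\pa K.
\end{array}\right\}
\end{equation}
Equivalently, a conductor is sought whose equilibrium charge density is a
prescribed function of the normal. \textbf{Molodensky's problem} allows, in
addition, a variable potential on the surface and a rotation of the body.

Stokes \cite{S49} solved the linearization at the sphere. H\"ormander
\cite{H76} solved the nonlinear Molodensky problem by a Nash--Moser iteration,
for data near those of a reference body at which the linearized problem is
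nondegenerate. Since translations do not affect the data of (\ref{1.1}), three
scalar obstructions appear, and three free parameters have to be added to the
data. Sans\`o \cite{S77} passed to a fixed domain by a Legendre transformation
(``gravity space''), and G\"unther \cite{G87} showed that the Nash--Moser
technique can be avoided; see also \cite{W85,CGS14}. These existence theorems
are local. For constant $I$, Reichel \cite{R97} proved that only balls solve
(\ref{1.1}).

Two related problems have been solved for large data. Jerison \cite{J96}
prescribed the \emph{measure} $|\na u|^2dS$, transported to $S^2$ by the Gauss
map; this problem is variational and is governed by a Brunn--Minkowski
inequality. Bianchini \cite{Bi12} treated the condition $|\na u|=I(\nu)$ in the
interior Bernoulli problem, where a fixed outer boundary is present. For
(\ref{1.1}) we have neither a variational principle nor a comparison principle.
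The linearization at the sphere has the eigenvalues $l-1$, $l=0,1,2,\dots$, and
at a general body it contains a drift term.

We prove that (\ref{1.1}) is solvable for all data, up to the three unavoidable
parameters, and deduce an existence theorem for Molodensky's problem in which
the gravity data need not be close to those of any known body. We also decide
the question of uniqueness: it holds for axisymmetric data, and it fails in
general, even among smooth convex bodies with a centre of symmetry.

Section 2 states the results. Uniqueness in the axisymmetric case is proved in
gravity space (section 3). The heart of the existence proof is a set of a priori
estimates for the three parameters, the eccentricity of the body, and its
principal curvatures (section 4). The problem is then written as a Fredholm
equation without loss of derivatives (section 5) and solved by degree theory
(section 6). For the counterexample we extend the intensity function to all
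convex bodies (appendix A) and compute it for thin polytopes (appendix B), where
nonuniqueness can be seen by elementary calculations (section 7).

\section{Mathematical setting and results}

A \emph{convex body} is a compact convex set $K\subset\R^3$ with interior
points. It is \emph{regular} if $\pa K$ is $C^\infty$ with positive Gauss
curvature. Its equilibrium potential $u$ is harmonic in $E$, equals $1$ on $K$,
and vanishes at infinity. By the theorems of Gabriel and Lewis \cite{G57,L77},
for every convex body $\na u\neq0$ in $E$, and the bodies
\[
K_\tau:=\{u\geq1-\tau\},\qquad0<\tau<1,
\]
are regular. We put $\nu:=-\na u/|\na u|$ in $E$.

As in \cite{Bo83,LS07} we use $(\nu,\tau)$ as coordinates. Let $h(\nu,\tau)$ be
the support function of $K_\tau$, let primes denote covariant derivatives on
$S^2$, and set
\[
\rho:=h_\tau,\qquad b:=\na'^2h+h\,{\rm id}>0 .
\]
The point with coordinates $(\nu,\tau)$ is $x=h\nu+\na'h$, so that
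$dx=(\rho\nu+\na'\rho)\,d\tau+b\,d\nu$. It follows that $\na u=-\nu/\rho$, that
$\kappa:=b^{-1}$ is the second fundamental form of $\pa K_\tau$, and that
$\rho\,\nu\cdot\na\rho=\rho_\tau-\kappa(\na'\rho,\na'\rho)$. Thus Laplace's
equation $\dv(\nu/\rho)=0$ reads
\begin{equation}\label{2.1}
h_{\tau\tau}=\rho_\tau=\rho^2\tr b^{-1}+b^{-1}(\na'\rho,\na'\rho).
\end{equation}
In particular, \emph{$\rho=1/|\na u|$ increases strictly with $\tau$.}

If $K_n\to K$ in the Hausdorff metric, comparison with homothetic copies of $K$
shows that the potentials converge uniformly. Hence $h_n\to h$ in
$C^\infty_{loc}(S^2\times(0,1))$. By Blaschke's selection theorem we conclude:
\begin{equation}\label{2.2}
\parbox{.85\textwidth}{among the bodies with $B_{1/R}\subset K\subset B_R$, the
functions $h$, $\rho$, $b$ are uniformly bounded on compact subsets of
$S^2\times(0,1)$.}
\end{equation}
For smooth $K$ the Rellich--Pohozaev identity holds for every choice of the
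origin, which gives
\begin{equation}\label{2.3}
\Cp K:=\int_{\pa K}|\na u|\,dS=\int_{\pa K}|\na u|^2\,x\cdot\nu\,dS,\qquad
\int_{\pa K}|\na u|^2\nu\,dS=0 .
\end{equation}
Finally, an ellipsoid with semi-axes $\alpha_i$ has capacity $8\pi/J(0)$ and
potential
\begin{equation}\label{2.4}
u=\frac{J(\sigma)}{J(0)},\qquad
J(\sigma):=\int_\sigma^\infty\prod_{i=1}^3(s+\alpha_i^2)^{-1/2}\,ds,\qquad
\sum_{i=1}^3\frac{x_i^2}{\alpha_i^2+\sigma}=1 .
\end{equation}

An \emph{intensity function} is a positive continuous function $I$ on $S^2$. For
$a\in\R^3$ we write $I_a(\nu):=I(\nu)e^{a\cdot\nu}$. The centrifugal potential
is $\phi_\omega:=\frac12\omega^2(x_1^2+x_2^2)$.

\medskip\noindent\textbf{Problem $S_I$.} \emph{Find a convex body $K$ with $C^1$
boundary whose equilibrium potential belongs to $C^1(\overline E)$ and satisfies
$|\na u|=I(\nu)$ on $\pa K$.}

\medskip\noindent\textbf{Problem $M_{I,W,\omega}$.} \emph{Given also a function
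$W$ on $S^2$ and $\omega\in\R$, find an embedding $X:S^2\to\R^3$ and a harmonic
function $u=M/|x|+O(|x|^{-3})$ outside $X(S^2)$, of class $C^1$ up to the
boundary, such that}
\[
(u+\phi_\omega)(X(\nu))=W(\nu),\qquad
\na(u+\phi_\omega)(X(\nu))=-I(\nu)\,\nu\qquad(\nu\in S^2).
\]

\noindent The absence of a dipole term puts the centre of mass at the origin.

\begin{thm}\label{T1}
For every intensity function $I$ there is $a\in\R^3$ such that problem $S_{I_a}$
has a solution $K$. If $I$ is smooth, $K$ can be chosen regular. If $I$ is
invariant under a group $\Gamma\subset O(3)$, then $K$ and $a$ can also be chosen
$\Gamma$-invariant. In particular, $S_I$ itself is solvable whenever
$I(-\nu)=I(\nu)$.
\end{thm}

\begin{thm}\label{T2}
Let $I$ be any smooth intensity function and $0<\alpha<1$. There is $\eps>0$ with
the following property. If $W=W_0+V$ with a constant $W_0>0$ and
\[
\|V\|_{C^{3,\alpha}}/W_0+\omega^2W_0<\eps ,
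\]
then $M_{I_a,W,\omega}$ has a solution for some $a\in\R^3$. The surface is convex
and of class $C^{2,\alpha}$, and on it the Marussi condition
$\det\na^2(u+\phi_\omega)\neq0$ holds.
\end{thm}

\begin{thm}\label{T3}
Let $I$ be a smooth axisymmetric intensity function. Then $S_I$ has, up to
translations, at most one regular solution, and this is a body of revolution. If
$I$ is also even, there is exactly one.
\end{thm}

\begin{thm}\label{T4}
There is a smooth even intensity function $I$ for which $S_I$ has two different
regular solutions, both symmetric about the origin.
\end{thm}

We add two comments.

\noindent1. Theorem \ref{T1} says that all spherical harmonics of $\log|\na u|$
of degree $l\neq1$ can be prescribed at will. Those of degree one cannot. If a
smooth body solves $S_I$ with $I=e^{a\cdot\nu}$, then (\ref{2.3}) and
$\int\nu\,dS=0$ give
\begin{equation}\label{2.5}
\int_{\pa K}(e^{2a\cdot\nu}-1)\,a\cdot\nu\,dS=0,\qquad\mbox{hence}\quad a=0 .
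\end{equation}
H\"ormander adds his three parameters to $W$, whereas we add them to $\log I$.

\noindent2. Levelling yields only the potential differences $V$. For $\omega=0$,
theorem \ref{T2} accepts arbitrary smooth data $I$ and $V$ once $W_0$ is large
enough. It remains perturbative in $V/W_0$ and $\omega$, and we do not obtain a
value for $\eps$. In theorem \ref{T4} the underlying polytopes are explicit, but
the smooth bodies are obtained by an indirect argument.

\section{Uniqueness in the axisymmetric case}

We prove the first assertion of theorem \ref{T3}; the second then follows from
theorem \ref{T1}. Let $K$ be a regular solution of $S_I$, translated so that
$u=M/|x|+O(|x|^{-3})$. The Hessian $\na^2u$ is trace free and negative definite
on the tangent planes of the level surfaces. So it has two negative eigenvalues
and a positive one. By this and (\ref{2.1}), $p:=-\na u=\nu/\rho$ is a
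diffeomorphism of $\overline E$ onto $\overline D\setminus\{0\}$, where
\[
D:=\{r\nu:\ \nu\in S^2,\ 0\leq r<I(\nu)\}
\]
depends only on the data. Following Sans\`o \cite{S77} we put
$\psi(p):=p\cdot x+u$. Then
\[
\na\psi=x,\qquad Y:=\na^2\psi=-(\na^2u)^{-1},\qquad
\psi-p\cdot\na\psi=1\ \mbox{ on }\pa D .
\]
For $p\to0$ we have $\psi\to0$ and
\begin{equation}\label{3.1}
\na\psi=\sqrt M\,|p|^{-3/2}p+O(|p|^{1/2}),\qquad
Y=2\sqrt M\,\na^2|p|^{1/2}+o(|p|^{-3/2}).
\end{equation}
The eigenvalues $\mu_1,\mu_2>0>\mu_3$ of $Y$ satisfy $\sum1/\mu_i=0$. Hence
$|\mu_3|<\mu_1,\mu_2$, the matrix $\widehat Y:=(\tr Y)\,{\rm id}-Y$ is positive
definite, and $\widehat Y:Y=0$. If $\psi_1,\psi_2$ belong to two solutions and
$\lambda>0$, then $w:=\lambda\psi_2-\psi_1$ therefore satisfies
\begin{equation}\label{3.2}
c^{ij}w_{ij}=0\ \mbox{ in }\overline D\setminus\{0\},\qquad
w-p\cdot\na w=\lambda-1\ \mbox{ on }\pa D,
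\end{equation}
with $(c^{ij}):=\widehat Y_1+\lambda\widehat Y_2>0$.

We use the following standard device twice. Let $f$ be smooth and even in a
variable $t$, and let it solve an elliptic equation containing an additional
term $cf_t/t$ with $c>0$. Regard $t$ as the radius in a plane. Then $f_t/t$ is
the second derivative in the angular direction, and the equation becomes locally
uniformly elliptic with bounded coefficients in one more dimension. So the strong
maximum principle and Hopf's lemma hold also at $t=0$.

\medskip\noindent\emph{Step 1: symmetry.} Suppose that $I$ is invariant under the
reflection $R:p_1\mapsto-p_1$, and take $\psi_1=\psi$, $\psi_2=\psi\circ R$,
$\lambda=1$. Then $w$ and the coefficients $c^{12},c^{13}$ are odd in $p_1$. The
smooth even function $\zeta:=w/p_1$ satisfies
\[
c^{ij}\zeta_{ij}+2c^{11}\frac{\zeta_1}{p_1}
+2\sum_{j=2,3}\frac{c^{1j}}{p_1}\zeta_j=0,\qquad
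p\cdot\na\zeta=0\ \mbox{ on }\pa D .
\]
By (\ref{3.1}), $\na w\to0$ and hence $\zeta\to0$ at the origin. Since $p$ is
transversal to $\pa D$, the maximum principle and Hopf's lemma give $\zeta=0$,
that is, $RK=K$. (This is a form of the reflection argument in \cite{R97}.) For
axisymmetric $I$ it follows that $K$ is a body of revolution.

\medskip\noindent\emph{Step 2: comparison of two bodies of revolution.} Let
$(t,z)$ be Cartesian coordinates in a meridional plane of $p$-space, the axis
being $\{t=0\}$. The function $f_i:=\pa_t\psi_i/t$ is the azimuthal eigenvalue of
$Y_i$. It is smooth, even in $t$, and positive, because the azimuthal direction
is tangent to the level surfaces. By (\ref{3.1}), $f_1/f_2$ has a positive limit
at the origin. After interchanging the indices if necessary,
$\lambda:=\sup f_1/f_2$ is thus attained at some
$p^*\in\overline D\setminus\{0\}$. With this $\lambda$,
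\[
f:=w_t/t\geq0,\qquad f(p^*)=0 .
\]
Equation (\ref{3.2}) can be written as
\begin{equation}\label{3.3}
Aw_{tt}+2Bw_{tz}+w_{zz}+Cw_t/t=0
\end{equation}
with smooth coefficients, $A>B^2$, $C>0$, where $A$ and $C$ are even and $B$ is
odd in $t$. Applying $t^{-1}\pa_t$ yields
\[
Af_{tt}+2Bf_{tz}+f_{zz}+(2A+C)\frac{f_t}t
+A_tf_t+2\frac{(tB)_t}tf_z+\frac{(A+C)_t}tf=0 .
\]
Suppose $f\not\equiv0$. Then $p^*\in\pa D$, and $\na f(p^*)$ is a nonzero inward
normal. Let $H$ be the $2\times2$ Hessian of $w$ in the meridional plane, and let
$e$ be tangent to the meridian of $\pa D$. Differentiating the boundary condition
gives $He\cdot p=0$. By (\ref{3.3}), $H(p^*)$ is either zero or has negative
determinant. There are three cases.

(i) $t\neq0$, $z\neq0$ at $p^*$. Then $He_t=t\na f\neq0$, so $H$ is invertible.
But $He$ is orthogonal to the independent vectors $p$ and $e_t$, a contradiction.

(ii) $z=0$, say $t>0$. Parametrize the meridian by
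$p=I(\theta)(\cos\theta,\sin\theta)$ and take $e=dp/d\theta$. Then
$He=\beta(\theta)(-\sin\theta,\cos\theta)$ for some function $\beta$, and
$dw_t/d\theta=-\beta\sin\theta$. As $w_t$ has a minimum at $\theta=0$, we get
$\beta(0)\leq0$. At $p^*$ we thus have
\[
He\cdot e=\beta I\leq0,\qquad He\cdot e_t=0,\qquad He_t\cdot e_t=tf_t<0 .
\]
So $H$ is semidefinite and nonzero, a contradiction.

(iii) $t=0$. Here $w_{tt}=f=0$ and $w_{tz}=0$, so $H(p^*)=0$. The function
$U:=w-p\cdot\na w$ is constant on $\pa D$, and $\na U=-Hp$ vanishes at $p^*$.
Hence $U_{tt}(p^*)=0$. From $U_t=-t(w_{tt}+zf_z)$ we obtain $f_z(p^*)=0$, again a
contradiction.

Therefore $f\equiv0$, and $w$ is affine by (\ref{3.3}). Since $w\to0$ at the
origin, $w$ is linear, and (\ref{3.2}) gives $\lambda=1$. So
$\na\psi_2-\na\psi_1$ is constant, and the bodies are translates of each other.
\qed

\section{A priori estimates}

The first lemma holds for every convex body. It uses the convexity of the level
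surfaces to compensate for the fact that $D$ need not be convex.

\begin{lem}\label{L41}
Let $\gamma\in C^\infty(S^2)$ and $f:=\gamma(\nu)-\log|\na u|$ in $E$. Then
\begin{equation}\label{4.1}
(\nu+\na'\gamma)\cdot\na f=\tr\kappa+\kappa(\na'\gamma,\na'\gamma),
\end{equation}
\begin{equation}\label{4.2}
|\na^2u|\leq C\,|\na u|\,|\na f|,\qquad
|\Delta f|\leq C\,\frac{|\na^2u|^2}{|\na u|^2},
\end{equation}
and $e^{Af}$ is subharmonic. The constants $C$ and $A>0$ depend only on
$\|\gamma\|_{C^2}$.
\end{lem}

\begin{proof}
We have $f=\varphi(\na u)$ with $\varphi(q):=\gamma(-q/|q|)-\log|q|$, and
$|\na u|\,(\na\varphi)(\na u)=\nu-\na'\gamma$. Splitting into the tangential and
normal directions of the level surface,
\[
\frac{\na^2u}{|\na u|}=\begin{pmatrix}-\kappa&v\\ v^T&\tr\kappa\end{pmatrix},
\qquad
\na f=\begin{pmatrix}\kappa\na'\gamma+v\\ \tr\kappa-v\cdot\na'\gamma\end{pmatrix}
\]
for some $v$. This gives (\ref{4.1}). Since $\kappa>0$, we get first
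$|\kappa|\leq C|\na f|$ and then $|v|\leq C|\na f|$. The second estimate follows
from $\Delta f=\varphi_{ij}u_{ik}u_{jk}$. Together they give
$|\Delta f|\leq A|\na f|^2$, whence $\Delta e^{Af}\geq0$.
\end{proof}

In the rest of this section $I$ is smooth, and $K$ is a solution of $S_{I_a}$
whose support function is of class $C^{3,\alpha}$ with $b>0$. Then $\pa K$ and
$u$ are of class $C^{3,\alpha}$.

\begin{prop}\label{P42}
There is $C$, depending only on $\max|\log I|$, such that $|a|\leq C$ and, after
a translation, $B_{1/C}\subset K\subset B_C$.
\end{prop}

\begin{proof}
By John's theorem, after a translation
$\frac13\mathcal E\subset K\subset\mathcal E$ for an ellipsoid $\mathcal E$ with
semi-axes $\alpha_1\geq\alpha_2\geq\alpha_3$. Put
$\lambda:=1+\log(\alpha_1/\alpha_2)$. Splitting the integral in (\ref{2.4}) at
$\alpha_2^2$ and $\alpha_1^2$ we find, with absolute constants,
$J(0)\asymp\lambda/\alpha_1$ and $J(0)-J(\alpha_2^2)\asymp1/\alpha_1$. Hence
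\begin{equation}\label{4.3}
\Cp K\asymp\alpha_1/\lambda,\qquad|\pa K|\asymp\alpha_1\alpha_2,\qquad
|K|\asymp\alpha_1\alpha_2\alpha_3 .
\end{equation}
Moreover, comparison with the potential of $\mathcal E$ gives $1-u\geq c/\lambda$
at all points whose distance from the long axis is at least $2\alpha_2$. At any
point of $\pa K$ take the exterior tangent ball of radius $4\alpha_2$. The
concentric ball of half that radius contains such a point. Harnack's inequality
for $1-u$ in the tangent ball yields
\[
\min_{\pa K}|\na u|\geq\frac c{\lambda\alpha_2}\geq\frac c{|\pa K|}\Cp K
=\frac c{|\pa K|}\int_{\pa K}I(\nu)e^{a\cdot\nu}\,dS\geq c\,\min I .
\]
The last step is Jensen's inequality together with $\int\nu\,dS=0$. The left-hand
side is at most $e^{-|a|}\max I$, so $a$ is bounded.

Consequently $|\na u|\asymp1$ on $\pa K$, and (\ref{2.3}) gives
$|\pa K|\asymp\Cp K\asymp|K|$. By (\ref{4.3}) this means $\alpha_3\asymp1$ and
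$\lambda\alpha_2\asymp1$. As $\lambda\geq1$ and $\alpha_2\geq\alpha_3$, both
$\lambda$ and $\alpha_2$ are bounded, and hence so is $\alpha_1$.
\end{proof}

\begin{prop}\label{P43}
$K$ is regular. If $\log I$ ranges over a bounded subset of $C^\infty(S^2)$, then
the principal curvatures of $\pa K$ are bounded above and below by positive
constants, and, after a translation, the support function ranges over a bounded
subset of $C^\infty(S^2)$.
\end{prop}

\begin{proof}
We translate $K$ as in proposition \ref{P42} and work in the collar
$0\leq\tau\leq1/2$. There $c\leq\rho\leq C$, by (\ref{2.2}) and the monotonicity
of $\rho$.

\emph{Step 1: upper curvature bound.} Apply lemma \ref{L41} with
$\gamma=\log I_a$. Then $f=0$ on $\pa K$ and $0\leq f\leq C$ in the collar. Since
$\tau=1-u$ is harmonic, the maximum principle gives $e^{Af}\leq1+C\tau$ there. So
$|\na f|\leq C$ on $\pa K$. By (\ref{4.2}), $\na^2u$ is bounded on $\pa K$, and
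hence in $E$. In particular $\kappa\leq C$, and $\pa K$ is uniformly of class
$C^{1,1}$.

\emph{Step 2: higher derivatives.} By (\ref{4.2}), $\Delta f$ is bounded in the
collar. The boundary estimate for the Dirichlet problem \cite[section 8.11]{GT}
bounds $f$ in $C^{1,\alpha}$ near $\pa K$. On $\pa K$, (\ref{4.1}) reads
\[
\tr\kappa+\kappa(\na'\gamma,\na'\gamma)=\nu\cdot\na f .
\]
For a local graph representation of $\pa K$ this is a uniformly elliptic
quasilinear equation. The interior Schauder estimate bounds $\pa K$ in
$C^{2,\alpha}$. If $\pa K$ is bounded in $C^{m,\alpha}$, $m\geq2$, then Schauder
theory bounds successively $u$ in $C^{m,\alpha}$,
$\Delta f=\varphi_{ij}u_{ik}u_{jk}$ in $C^{m-2,\alpha}$, $f$ in $C^{m,\alpha}$,
and $\pa K$ in $C^{m+1,\alpha}$. Thus $K$ is regular, and all derivatives of
$\pa K$ are bounded.

\emph{Step 3: lower curvature bound.} Let $F$ be the right-hand side of
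(\ref{2.1}), regarded as a function of $j[h]:=(b,\rho,\na'\rho)$. Note that
$j[h]$ is linear in $h$. Since $(b,v)\mapsto b^{-1}(v,v)$ is convex and
homogeneous of degree one, so is $F$. The linearized operator
\[
\LC\eta:=\eta_{\tau\tau}-F'(j[h])\,j[\eta]
\]
is elliptic, for its second order part corresponds to the quadratic form
$(\xi_0-\kappa(\na'\rho,\xi))^2+\rho^2|\kappa\xi|^2$. By homogeneity $\LC h=0$.
By convexity $\LC\tilde h\geq0$ for every other solution $\tilde h$ of
(\ref{2.1}).

We apply this to the rotated solutions $h\circ\exp(tZ)$, where $Z$ is a Killing
field of $S^2$. Two derivatives at $t=0$ give $\LC Z^2h\geq0$. The Laplacian
$\Delta'$ is a sum of three such squares, so the sum $S:=\tr b=(\Delta'+2)h$ of
the radii of curvature satisfies $\LC S\geq0$. Furthermore, $h(\nu,\mu\tau)$
solves (\ref{2.1}) for every $\mu>0$, whence $\LC(\tau\rho)=0$. The function
\[
\eta:=h-2\tau\rho
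\]
thus satisfies $\LC\eta=0$, and $c\leq\eta\leq C$ for $0\leq\tau\leq\tau_0$ with a
fixed $\tau_0>0$. By the maximum principle, $S/\eta$ attains its maximum over
$S^2\times[0,\tau_0]$ at $\tau=0$ or at $\tau=\tau_0$. In the second case the
maximum is bounded by (\ref{2.2}). In the first case, at the maximum point,
\[
0\geq S_\tau\eta-S\eta_\tau=h\,(\Delta'+2)\rho+S\rho .
\]
Here $\rho(\cdot,0)=1/I_a$ is known, so again $S\leq C$. The Gauss map of $\pa K$
now has a uniformly smooth inverse, and the proposition follows.
\end{proof}

\section{The Fredholm formulation and the linearized problem}

The gradient of $u$ on an unknown surface is less regular than the surface, which
causes the loss of derivatives in \cite{H76}. We avoid this loss by extending the
\emph{prescribed} gradient harmonically and asking that the extension be
divergence free.

\begin{lem}\label{L51}
Let $\Sigma$ be an embedded $C^2$ sphere with exterior $E$ and normal $n$. Let
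$q\in C^1(\overline E,\R^3)$ have harmonic components, vanish at infinity, and be
normal on $\Sigma$. If
\[
\dv q+\int_\Sigma q\cdot n\,dS=0\quad\mbox{on }\Sigma,
\]
then $q=0$.
\end{lem}

\begin{proof}
The harmonic function $\dv q$ is constant on $\Sigma$, so it is a multiple of the
equilibrium potential. Being $O(|x|^{-2})$, it vanishes, and then so does the flux
of $q$. Now $\curl\curl q=0$, hence $\dv(q\times\curl q)=|\curl q|^2$. The field
$q\times\curl q$ is tangent to $\Sigma$ and is $O(|x|^{-3})$, so $\curl q=0$. Thus
$q$ is the gradient of a harmonic function which vanishes at infinity, is constant
on $\Sigma$, and has zero flux. This function is zero.
\end{proof}

Fix a smooth $I$. For $s\in[0,1]$ and $a\in\R^3$ put $g:=I^se^{a\cdot\nu}$. For
$h,W\in C^{3,\alpha}(S^2)$ define
\[
X:=h\nu+\na'h+\na'W/g\ \in C^{2,\alpha}(S^2,\R^3).
\]
Since $X\cdot\nu=h$, we have $-g\nu\cdot dX=dW$. We restrict attention to the open
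set of arguments for which $\na'^2h+h\,{\rm id}>0$ and $X$ is an embedding. Let
$\HC$ denote the harmonic extension from $\Sigma:=X(S^2)$ to its exterior which
vanishes at infinity, and set
\[
u:=\HC(W-\phi_\omega\circ X),\qquad
Q:=\HC(-g\nu-\na\phi_\omega\circ X),\qquad q:=Q-\na u .
\]
Then $q$ is normal on $\Sigma$, and $\dv q=\dv Q$. With $d(u)\in\R^3$ the dipole
moment of $u$, we define
\[
\FC(h,a;s,W,\omega):=\Big((\dv Q)\circ X+\int_\Sigma q\cdot n\,dS,\ \ d(u)\Big)
\ \in C^{1,\alpha}(S^2)\times\R^3 .
\]
By lemma \ref{L51}, \emph{$\FC=0$ if and only if $(X,u)$ solves
$M_{g,W,\omega}$.}

The map $\FC$ is $C^\infty$. Indeed, $(X,f)\mapsto(\na\HC f)\circ X$ is smooth from
$C^{2,\alpha}\times C^{2,\alpha}$ to $C^{1,\alpha}$. To see this, apply a Kelvin
transformation and pull back to a fixed bounded domain by a diffeomorphism
depending smoothly on $X$. One obtains a smooth family of Dirichlet problems, each
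an isomorphism by Schauder theory, and inversion of isomorphisms is smooth. By
Green's formula, $d(u)$ is a boundary integral of $u$ and $\na u$.

For $W=1$, $\omega=0$, the zeros of $\FC$ are the solutions of $S_g$ with centre of
mass at the origin. They are regular by proposition \ref{P43}.

\begin{prop}\label{P52}
Let $W=1$, $\omega=0$. At every zero of $\FC$, the derivative $D_{(h,a)}\FC$ is a
Fredholm operator of index $0$. For $s=0$ the only zero is $h=1$, $a=0$, and there
the derivative is invertible. If $I$ is $\Gamma$-invariant, the same holds for the
restriction of $\FC$ to the spaces of $\Gamma$-invariant elements.
\end{prop}

\begin{proof}
Put $g_h:=|\na u|\circ X$. For smooth $h$ we have $q=\HC((g_h-g)\nu)$. The first
component of $\FC$ is therefore $\AC_h(g_h-g)$, where
\[
\AC_hf:=(\dv\HC(f\nu))\circ X+\int_\Sigma f\,dS .
\]
At a zero, its derivative in a direction $(\eta,\dot a)$ with smooth $\eta$ is
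$\AC_h(L\eta-g\,\dot a\cdot\nu)$, where $L\eta$ is the variation of $g_h$. The
variation of $u$ is $\HC(g\eta)$, and that of $X$ is $\eta\nu+\na'\eta$. With the
Dirichlet-to-Neumann operator $\Lambda:=-\nu\cdot\na\HC$ we get
\[
L\eta=\Lambda(g\eta)-\na^2u\,(\nu,\eta\nu+\na'\eta).
\]
The formula extends to all $\eta\in C^{3,\alpha}$ by approximation in
$C^{3,\alpha/2}$.

Both $L$ and $\AC_h$ are classical pseudodifferential operators of order one on
$\Sigma$. The principal symbol of $L$ has real part $g|\xi|$, and that of $\AC_h$
is $-|\xi|$. So the segments joining $L$ and $-\AC_h$ to the invertible operator
$\Lambda$ consist of elliptic operators. Hence $L:C^{3,\alpha}\to C^{2,\alpha}$ and
$\AC_h:C^{2,\alpha}\to C^{1,\alpha}$ are Fredholm of index $0$, also on invariant
subspaces. By lemma \ref{L51}, $\AC_h$ is injective and thus invertible. Adding
three unknowns and three equations does not change the index.

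For $s=0$, (\ref{2.5}) gives $a=0$, and $K$ is the unit ball by theorem \ref{T3}
(or by \cite{R97}). There $L=\Lambda-2$ multiplies spherical harmonics of degree
$l$ by $l-1$. The term $\dot a\cdot\nu$ fills the cokernel of $L$, and the
variation of $d(u)$ is an isomorphism on its kernel.
\end{proof}

\section{Proofs of theorems \ref{T1} and \ref{T2}}

Let $I$ be smooth, and let $\mathcal Z$ be the set of zeros $(h,a,s)$ of
$\FC(\,\cdot\,;\,\cdot\,,1,0)$. The centre of mass lies in the body, so
$\mathcal Z$ is compact by propositions \ref{P42} and \ref{P43}.

A smooth map is proper on a closed ball on which its derivative is close enough to
a fixed Fredholm operator. We can therefore cover $\mathcal Z$ by finitely many
small balls in $C^{3,\alpha}\times\R^3\times[0,1]$, with union $N$, such that for
all $(W,\omega)$ near $(1,0)$ the map
\[
G(h,a,s):=\FC(h,a;\,s,\,1+s(W-1),\,s\omega)
\]
is Fredholm and proper on $\overline N$, and is uniformly close to its version for
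$(W,\omega)=(1,0)$. That version has no zero on the relative boundary $\pa N$, so
by properness it is bounded away from zero there. Hence the same is true of $G$.

By proposition \ref{P52}, $G$ has exactly one zero with $s=0$, and it is
nondegenerate. Homotopy invariance of Smale's degree modulo $2$ \cite{S65} gives a
zero with $s=1$. (Otherwise the preimage of a small regular value would be a
compact one-dimensional manifold with exactly one boundary point.) For
$(W,\omega)=(1,0)$ this proves theorem \ref{T1} for smooth $I$. The argument
applies equally in the spaces of $\Gamma$-invariant elements.

For $(W,\omega)$ near $(1,0)$ we obtain a solution of $M_{I_a,W,\omega}$. If the
balls are small, $X$ and $\na^2u\circ X$ are close, in $C^2$ and $C^0$
respectively, to those of a body in the compact set $\mathcal Z$. Such a body has
positive curvature and a nondegenerate Hessian $\na^2u$ (section 3). So the surface
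is convex and the Marussi condition holds. Finally, dividing lengths and potentials
by $W_0$ leaves $I$ unchanged and replaces $(W,\omega^2)$ by
$(1+V/W_0,\omega^2W_0)$. This proves theorem \ref{T2}.

Now let $I$ be merely continuous. Approximate it uniformly by smooth
$\Gamma$-invariant functions, and let $(K_n,a_n)$ be the corresponding solutions. By
proposition \ref{P42}, a subsequence converges to $(K,a)$ with a convex body $K$. In
the notation of appendix A, lemma \ref{LA1} gives $\rho_K=1/I_a$. By Dini's theorem,
$\rho(\cdot,\tau)\to1/I_a$ uniformly for $\tau\to0$. Since $\rho_K>0$, lemma
\ref{LA2}(a) shows that each boundary point has just one outer normal. So $\pa K$ is
$C^1$. If $x_n\in E$ tends to $x\in\pa K$, every limit point of $\nu(x_n)$ is an
outer normal at $x$. Hence $\na u=-\nu/\rho$ extends continuously to $\overline E$
with the required boundary values. \qed

\section{Proof of theorem \ref{T4}}

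Let $P$ be a polytope in $(x,y,z)$-space with no facet parallel to the $z$-axis. Let
$\Omega=\{y_-(x)\leq y\leq y_+(x)\}$ be its projection to the $(x,y)$-plane, and put
\begin{equation}\label{7.1}
m(x,y):=\sqrt{(y_+(x)-y)(y-y_-(x))},\qquad
\Phi_F(P):=\max\{m(x,y):(x,y,z)\in F\}
\end{equation}
for each facet $F$. By appendix B, the numbers $\Phi_F$ are the limiting data of
Stokes' problem for the thin polytopes $T_\eps P$, where
$T_\eps:={\rm diag}(1,\eps,\eps^2)$. We first show that they do not determine $P$.

\medskip\noindent\emph{Step 1: a family of polytopes.} With parameters $(B,q,r,s,k)$
and $w:=B-y$, consider the affine functions
\begin{gather*}
\ell_1=15(w+3x+q),\qquad\ell_2=\ell_1-36(x-r),\qquad\ell_3=24w,\\
\ell_4=16(w+x+s),\qquad\ell_5=15k .
\end{gather*}
Put $\ell:=\min_j\ell_j-\ell_5/2$ and
\[
P:=\{-\ell(-x,-y)\leq z\leq\ell(x,y)\}.
\]
This polytope is symmetric about the origin. The ten normals do not depend on the
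parameters, and the parameters are linear coordinates for the five offsets. The
$j$-th upper facet lies over the part of $\Omega$ where $\ell_j$ is minimal; we call
its number (\ref{7.1}) $\Phi_j$. We work near the set
\begin{equation}\label{7.2}
B=6000,\quad q=210,\quad r=102,\quad10\leq s\leq20,\quad7900\leq k\leq8000 .
\end{equation}

The polygon $\Omega$ is given by $\ell_i(x,y)+\ell_j(-x,-y)\geq15k$ for all $i,j$.
The conditions with $i=5$ or $j=5$ include $w,w_0,w_1,w_2\geq0$, where
\[
w_0:=2B-w,\qquad w_1:=2B-w-x+s,\qquad w_2:=2B-w-3x+q .
\]
For $0\leq x\leq1100$ these four imply all the others. Indeed, they give
$\ell_i(x,y)\geq15w$ and $\ell_j(-x,-y)\geq15\max(0,w_0-3x)$ for $i,j\leq4$, and
$2B-3x>k$. Therefore
\begin{equation}\label{7.3}
m^2\leq w\min(w_0,w_1,w_2)\ \mbox{ in }\Omega,\quad
\mbox{with equality for }0\leq x\leq1100 .
\end{equation}
With $x_1:=(q-s)/2$, the minimum is $w_0$ for $x\leq s$, it is $w_1$ for
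$s\leq x\leq x_1$, and it is $w_2$ for $x\geq x_1$. On (\ref{7.2}) we have
$95\leq x_1\leq100$.

\medskip\noindent\emph{Step 2: the numbers $\Phi_j$.} On each of the first four
facets a linear inequality holds:
\[
\begin{array}{c|l|l}
j&\mbox{inequality on facet }j&\mbox{resulting bound for }\Phi_j\\\hline
1&w+w_0=2B&B\\
2&\ell_2\leq\ell_1:\quad w+w_2\leq2B+q-3r&(2B+q-3r)/2\\
3&\ell_3\leq\ell_2:\quad4w+w_2\leq2B+6q+12r&(2B+6q+12r)/4\\
4&\ell_4\leq\ell_1:\quad30w+29w_1\leq58B+15q+13s&(58B+15q+13s)/(2\sqrt{870})
\end{array}
\]
The bounds follow from (\ref{7.3}) and the inequality of the arithmetic and geometric
means. For $s=10$, equality holds at the following points (the last row is rounded):
\[
\begin{array}{c|rr|rrrr}
j&x&w&\ell_1&\ell_2&\ell_3&\ell_4\\\hline
1&0&6000&93150&96822&144000&96160\\
2&102&5952&97020&97020&142848&97024\\
3&1052.5&1810.5&77670&43452&43452&45968\\
4&98.78&5854.67&95415&95531&140512&95415
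\end{array}
\]
As $\ell_5\geq118500$, each point lies on the facet in question, and its abscissa is
in the range where the minimum in (\ref{7.3}) is the one used. Apart from the ties
which define the points, all the inequalities involved are strict. Increasing $s$
raises only $\ell_4$ and lowers $x_1$. So the first three bounds are the values of
$\Phi_1,\Phi_2,\Phi_3$ near all of (\ref{7.2}), and the fourth is the value of
$\Phi_4$ near the part of (\ref{7.2}) where $s=10$.

On the fifth facet, $\ell_5\leq\ell_1$ means $w_2\leq\gamma:=2B+2q-k$. Put
$w_*:=k-q-3x_1$ and $\mu:=\min(w_1,w_2)$. From $3w_1+2w=w_2+2\gamma+2w_*$ we get
\[
\mu\leq\gamma,\qquad3\mu+2w\leq3\gamma+2w_* .
\]
On (\ref{7.2}) we have $3\gamma\leq13560<14780\leq2w_*$, and therefore
$w\mu\leq w_*\gamma$. Equality holds at $(x,w)=(x_1,w_*)$. There $\ell_1=\ell_5$,
while $\ell_2$, $\ell_3$, and $\ell_4=16(k-2q+2s)$ are larger. Thus
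\[
\Phi_5^2=(2B+2q-k)(k-q-3x_1)
\]
near (\ref{7.2}). All ten facets are present there: for $j\neq4$ this is shown by the
points above, and for $j=4$ by the point $(x,w)=(0,1000)$.

\medskip\noindent\emph{Step 3: two polytopes with the same numbers.} Keep $k=8000$ and
increase $s$ from $10$ to $20$. Then $\Phi_1,\Phi_2,\Phi_3$ do not change. The
continuous function $\Phi_4$ starts at $351280/(2\sqrt{870})>5954$ and initially
increases. But $\ell_4\leq\ell_1$ can also be written as
$32w+29w_2\leq58B+74q-48s$, so that for $s=20$
\[
\Phi_4\leq362580/(2\sqrt{928})<5952 .
\]
Hence $\Phi_4$ returns to its initial value at some $s'\in(10,20)$. Let $P^1$ be the
polytope with $(s,k)=(s',8000)$. For it, $4420\cdot7490<\Phi_5^2<4420\cdot7505$.

For $s=10$, on the other hand, $\Phi_1,\dots,\Phi_4$ do not depend on $k$, and
$\Phi_5^2=(12420-k)(k-510)$. This equals $4420\cdot7490$ for $k=8000$, and
$4520\cdot7390>4420\cdot7505$ for $k=7900$. For some $k'\in(7900,8000)$, the polytope
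$P^0$ with $(s,k)=(10,k')$ thus satisfies
\[
\Phi(P^0)=\Phi(P^1),\qquad P^0\neq P^1,\qquad\Phi:=(\Phi_1,\dots,\Phi_5).
\]
Moreover, $\Phi$ is a local diffeomorphism at $P^0$. Indeed, its Jacobian is block
triangular: $\Phi_1$ determines $B$, then $\Phi_2,\Phi_3$ determine $q,r$, then
$\Phi_4$ determines $s$, and $\pa_k\Phi_5^2=\gamma-w_*\neq0$.

\medskip\noindent\emph{Step 4: thin polytopes.} Let $\mathcal P$ be the set of
origin-symmetric polytopes whose facet normals are among our ten, and let $\delta(K)$
be the Hausdorff distance of $K$ from $P^0$. Fix $0<\delta_0<\delta(P^1)$ so small that
all convex sets with $\delta\leq\delta_0$ contain a fixed ball, and that on
$\mathcal P\cap\{\delta\leq\delta_0\}$ all ten facets are present and $\Phi$ is a
diffeomorphism.

With $\nu_j^\eps$ the normals of the upper facets of $T_\eps P$, put
\[
\Phi^\eps_j(P):=\frac{\rho_{T_\eps P}(\nu^\eps_j)}{\eps|\log\eps|}.
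\]
By lemmas \ref{LA1} and \ref{LA2}(b), $\Phi^\eps$ is continuous on $\mathcal P$, and
$\Phi^\eps(P)$ determines the whole function $\rho_{T_\eps P}$. By lemma \ref{LB1},
$\Phi^\eps\to\Phi$ at $P^1$ and uniformly on $\mathcal P\cap\{\delta\leq\delta_0\}$.
Using Brouwer's degree we can fix $\eps$ so small that the equation
\begin{equation}\label{7.4}
\Phi^\eps(P)=\Phi^\eps(P^1),\qquad P\in\mathcal P,
\end{equation}
has a solution $P^*$ with $\delta(P^*)<\delta_0$, and none with $\delta(P)=\delta_0$.
The bodies $K^0:=T_\eps P^*$ and $K^1:=T_\eps P^1$ satisfy
$\rho_{K^0}=\rho_{K^1}=:\rho_*$.

\medskip\noindent\emph{Step 5: regular bodies.} Assume that theorem \ref{T4} is false.
By theorem \ref{T1}, each smooth even $I$ then has exactly one regular origin-symmetric
solution $K(I)$. By propositions \ref{P42} and \ref{P43}, it depends continuously on
$\log I\in C^\infty$.

The level bodies $K^i_\tau$ are regular, with equilibrium potentials $u^i/(1-\tau)$. So
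the functions $\rho^i_\tau:=\rho_{K^i_\tau}$ are smooth and even, and
$\rho^i_\tau\geq(1-\tau)\rho_*$. For $0\leq t\leq1$ put
\[
K_{\tau,t}:=K\Big(1\big/\big((1-t)\rho^0_\tau+t\rho^1_\tau\big)\Big).
\]
This is a continuous path from $K^0_\tau$ to $K^1_\tau$. For small $\tau$ there is thus
$t(\tau)$ with $\delta(T_\eps^{-1}K_{\tau,t(\tau)})=\delta_0$. Along a sequence
$\tau\to0$ these bodies converge to an origin-symmetric convex body $K$ with
$\delta(T_\eps^{-1}K)=\delta_0$. For every continuous $\chi\geq0$,
\[
(1-\tau)\max\chi\rho_*\leq\max\chi\rho_{K_{\tau,t}}
\leq\max_{i=0,1}\max\chi\rho^i_\tau .
\]
By lemma \ref{LA1}, both outer terms tend to $\max\chi\rho_*$, and it follows that
$\rho_K=\rho_*$. By lemma \ref{LA2}(b), $T_\eps^{-1}K$ belongs to $\mathcal P$. It is a
solution of (\ref{7.4}) with $\delta=\delta_0$, which is a contradiction. \qed

\appendix
\section{The intensity function of a general convex body}

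For any convex body $K$, with support function $h_K$, the monotonicity of $\rho$ allows
us to define
\[
\rho_K(\nu):=\lim_{\tau\to0}\rho(\nu,\tau)
=\inf_{0<\tau<1}\frac{h(\nu,\tau)-h_K(\nu)}\tau\geq0 .
\]
This function is upper semicontinuous. For a regular solution of $S_I$ it equals $1/I$.
Note that a nonnegative upper semicontinuous function $\rho_K$ is determined by the
numbers $\max\chi\rho_K$, where $\chi\geq0$ is continuous.

\begin{lem}\label{LA1}
For every continuous $\chi\geq0$ on $S^2$, the number $\max\chi\rho_K$ depends
continuously on the convex body $K$.
\end{lem}

\begin{proof}
Since $\rho_K\leq\rho(\cdot,1/2)$ is locally bounded in $K$, we may assume
$\chi=e^\gamma$ with smooth $\gamma$. By lemma \ref{L41}, $(\chi\rho)^A$ is subharmonic
in $E$, with $A$ independent of $K$. As $\tau$ is harmonic,
$\mu(\tau):=\max_\nu(\chi\rho(\cdot,\tau))^A$ is convex. It decreases to
$\mu(0):=(\max\chi\rho_K)^A$ for $\tau\to0$. Hence
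\[
0\leq\mu(\tau)-\mu(0)\leq2\tau\,\mu(1/2)\qquad(0<\tau\leq1/2).
\]
So $\mu(0)$ is the locally uniform limit of the functions $\mu(\tau)$, which are
continuous in $K$.
\end{proof}

\begin{lem}\label{LA2}
{\rm(a)} If $\nu$ is a positive combination of two different outer unit normals at one
point of $\pa K$, then $\rho_K(\nu)=0$.

{\rm(b)} $\rho_K$ vanishes outside a finite set $\mathcal N$ if and only if $K$ is a
polytope with facet normals in $\mathcal N$.

{\rm(c)} Let $F$ be a facet of a polytope $K$, with normal $\nu$. Let $y$ be a relative
interior point of $F$, $0<\theta<1$, and $F_\theta:=\theta F+(1-\theta)y$. Then
\[
\theta\rho_K(\nu)\leq\max_{F_\theta}1/|\na u|\leq\rho_K(\nu).
\]
\end{lem}

\begin{proof}
(a) $K$ lies in a wedge with exterior angle $\pi/\lambda$, where $\lambda<1$. In polar
coordinates about its edge, the maximum principle gives
$1-u\geq c\,r^\lambda\sin\lambda\vartheta$ outside the wedge and inside a large ball.
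Where $x\cdot\nu>h_K(\nu)$, this is at least $c\,(x\cdot\nu-h_K(\nu))^\lambda$. Hence
$h(\nu,\tau)-h_K(\nu)\leq C\tau^{1/\lambda}$ for small $\tau$.

(b) For a polytope, (a) applies to every $\nu$ that is not a facet normal. Conversely, if
an inscribed ball of radius $r$ touches $\pa K$ with normal $\nu$, comparison of the
potentials gives $\rho_K(\nu)\geq r$, so that $\nu\in\mathcal N$. The points touched in
this way are dense in $\pa K$. Hence $K$ is the intersection of the corresponding
supporting half-spaces.

(c) The potential is smooth up to the relative interior of $F$. For $x\in F_\theta$ we
have $1-u(x+s\nu)=s|\na u(x)|+O(s^2)$, which gives the second inequality. For the first,
let $x_\tau$ be the point of $\pa K_\tau$ with normal $\nu$. Along a sequence, $x_\tau$
tends to a point of $F$, and $z_\tau:=\theta x_\tau+(1-\theta)y$ tends to some
$z\in F_\theta$. The height of $z_\tau$ above $F$ is at least $\theta\tau\rho_K(\nu)$,
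and $z_\tau\in K_\tau$ by convexity. Thus
$\tau\geq1-u(z_\tau)\geq\theta\tau\rho_K(\nu)\,(|\na u(z)|+o(1))$.
\end{proof}

\section{Thin polytopes}

The following is a rigorous form of the classical slender body approximation. We use the
notation (\ref{7.1}).

\begin{lem}\label{LB1}
Let $P$ be a polytope with no facet parallel to the $z$-axis, and let $F$ be a facet of
$P$. Let $\eps\to0$ along a sequence, and let $P_\eps\to P$ be polytopes with the same
facet normals as $P$. If $\nu^\eps$ is the normal of the facet of $T_\eps P_\eps$
corresponding to $F$, then
\[
\frac{\rho_{T_\eps P_\eps}(\nu^\eps)}{\eps|\log\eps|}\to\Phi_F(P).
\]
\end{lem}

\begin{proof}
Let $u_\eps$ be the potential of $T_\eps P_\eps$. Let $X_\eps=(x_\eps,y_\eps,z_\eps)$ be
points of the corresponding facets of $P_\eps$ which converge to a relative interior
point $(x_0,y_0,z_0)$ of $F$. By lemma \ref{LA2}(c), with $\theta\to1$, it suffices to
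prove
\begin{equation}\label{B.1}
\eps|\log\eps|\,|\na u_\eps(T_\eps X_\eps)|\to1/m(x_0,y_0).
\end{equation}
Put
\[
v_\eps(\xi):=|\log\eps|\,\big(1-u_\eps((x_\eps,0,0)+\eps\xi)\big).
\]
In the variable $\xi$ the bodies converge to the strip
$\R\times[y_-(x_0),y_+(x_0)]\times\{0\}$.

Consider first, in place of $P_\eps$, a ball of radius $r$ centred at
$(x_0,\bar y,\bar z)$. Its image under $T_\eps$ has the semi-axes $r,\eps r,\eps^2r$. In
(\ref{2.4}) we then have
\[
rJ(0)=2|\log\eps|+O(1),\qquad
r\big(J(0)-J(\eps^2\sigma)\big)\to\int_0^\sigma\frac{ds}{\sqrt{s(s+r^2)}} .
\]
So the corresponding functions $v_\eps$ converge locally uniformly to
${\rm arsinh}(\sqrt\sigma/r)$, where
$(\xi_2-\bar y)^2/(r^2+\sigma)+\xi_3^2/\sigma=1$. This is the Green function of the
segment $[\bar y-r,\bar y+r]$ in the plane of $\xi'=(\xi_2,\xi_3)$, with pole at infinity.
It equals $\log|\xi'|+O(1)$ for large $|\xi'|$, whatever the value of $r$.

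Now compare $P_\eps$ with a large ball containing it, and with small balls inside it. The
latter exist for every $\bar y$ strictly between $y_-(x_0)$ and $y_+(x_0)$. It follows that
the $v_\eps$ are locally bounded. Each limit $v$ of a subsequence is harmonic off the
strip, equals $\log(2+|\xi'|)+O(1)$, and tends to zero at the interior points of the strip.

Let $g(\xi')$ be the Green function of the segment $[y_-(x_0),y_+(x_0)]$. Then $v-g$ is a
bounded harmonic function with boundary value zero on the open strip. Brownian motion
almost surely reaches the strip and misses its edges, as one sees by projecting to the
$\xi'$-plane. Hence $v=g$.

Near $(0,y_0,0)$ the rescaled facets are pieces of planes which converge to $\{\xi_3=0\}$,
and $v_\eps$ vanishes on them. By Schwarz reflection the gradients converge up to these
planes. On the segment we have $|\na g|=1/m(x_0,\xi_2)$, and (\ref{B.1}) follows.
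\end{proof}

\end{document}
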